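\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\T}{\mathbf{T}}

\begin{document}

\title{A SHORT PROOF OF THE SOJOURN TIME ASYMPTOTICS FOR THE $M/G/1$-PS QUEUE}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the sojourn time of a customer with service requirement $x$ in the $M/G/1$ processor sharing queue, at a fixed traffic intensity. Zhen and Knessl found the asymptotic form of its density on four space and time scales. We prove their theorem by viewing the sojourn time as the lifetime of one particle moving in $[0,x]$. Two of the scales then need no transform inversion, and on the other two only a short segment of the inversion contour is used. We also state the regularity assumptions under which the formulas hold pointwise, and deduce the tail of the unconditional density.
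\end{abstract}

\section{Introduction}

Under the processor sharing (PS) discipline, which goes back to Kleinrock \cite{KL}, each of $n$ customers present is served at rate $1/n$. The time that a customer spends in the system thus depends on later arrivals, and its distribution is hard to describe. We write $\V(x)$ for the equilibrium sojourn time of a customer who needs $x$ units of service, $p(t|x)$ for the density of its absolutely continuous part, and $p(t)$ for the unconditional density.

The Laplace transform of $\V(x)$ was found by Coffman, Muntz and Trotter \cite{COF} for exponential service, and by Ott \cite{OT} and Yashkov \cite{YA} for general service. Egorova, Zwart and Boxma \cite{EZB} used a geometric sum to show that the tail is exponential when $G=D$. Egorova and Zwart \cite{EZ} proved that $\V(x)$ has an exponential tail when $G=M$, and for general service when the load is high or $x$ is small.

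Zhen and Knessl \cite{ZK}, extending their work \cite{ZKM} on $G=M$, obtained $p(t|x)$ on four scales for fixed $\rho<1$. They note that the last scale was also treated by Yashkov \cite{YAon}. This result, Theorem 2.1 of \cite{ZK}, is our subject. We do not discuss their heavy traffic results. Their derivation starts from a contour integral whose integrand is the reciprocal of a second contour integral. It is carried out for Erlang service and then sketched in general. It is formal, in that the integrand is replaced by local approximations. A proof along those lines would also have to control the complex poles of the integrand, and its behavior along the whole contour, where it does not decay.

We avoid both tasks. We represent $\V(x)$ as the lifetime of a particle whose paths have explicit probabilities. The first scale is read off from these probabilities. Erasing the last jump of a path gives a convolution inequality, which shows that unlikely sets of paths contribute little to the density. With this inequality the fourth scale follows from the key renewal theorem, and the second and third follow from local calculations.

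Several ingredients are borrowed. The geometric sum is that of \cite{OT}, \cite{YA}, and its use with renewal theory follows \cite{EZB}, \cite{EZ}. The particle is, upside down, Lambert's contour process \cite{LA} of the branching process attached to the queue. This link between PS queues and L\'evy processes was used in heavy traffic by Lambert, Simatos and Zwart \cite{LSZ}. The passage time formula in Lemma \ref{rep} is a special case of a result of Pistorius \cite{PI}. Exponential tilting followed by Fourier inversion is classical \cite{FE}, and the local calculations with one and two poles are those of \cite{ZK}. What we add is the use of the path probabilities, in Case 1 and in Lemmas \ref{erase} and \ref{local}.

In Section 2 we state the results. In Section 3 we prove the four-scale theorem. In Section 4 we deduce the matching formula and the unconditional tail. The Appendix explains why some regularity of the service density must be assumed.

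\section{Summary of results}

Let $\lambda$ be the arrival rate and $b(y)$ the service density, with mean $1/\mu$, Laplace transform $\hat b$ and tail $\bar b(y)=\int_y^\infty b$. Let $\rho=\lambda/\mu<1$ and
\[
\psi(\tau)=\tau-\lambda\,(1-\hat b(\tau)).
\]
Our starting point, as in \cite{ZK}, is the formula of Ott \cite{OT} and Yashkov \cite{YA}. For $s>0$,
\begin{equation}\label{OY}
\E[e^{-s\V(x)}]=\frac{1-\rho}{F(s,x)},\qquad
F(s,x)=1-\rho+sx+\frac{s^2}{2\pi i}\int_{Br}\frac{e^{\tau x}\,d\tau}{\tau^2\,[\psi(\tau)-s]},
\end{equation}
where $Br$ is a vertical line to the right of all singularities.

We assume that, for some $\kappa>0$, $y_0\ge0$ and $m\ge1$,
\begin{equation}\label{H}
b(y)\le Ce^{-\kappa y}\ \text{ for } y>y_0,\qquad
\text{the convolution power } b^{*m}\text{ is bounded.}
\end{equation}
The first condition is the exponential decay assumed in \cite{ZK}. The second is the usual condition in local limit theorems, and holds whenever $b\in L^p$ for some $p>1$. The function $\psi$ is analytic for $\Re(\tau)>-\kappa$ and strictly convex on $(-\kappa,\infty)$. We define $\tau_*$ and $\tau_0$ in this interval by
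\[
\psi'(\tau_*)=x/t,\quad s_*=\psi(\tau_*);\qquad
\psi'(\tau_0)=0,\quad s_0=\psi(\tau_0),\quad v=\psi''(\tau_0).
\]
As in \cite{ZK}, a statement involving one of these roots presupposes that it exists. Note that $\tau_0<0$ and $s_0<0$.

We shall see that $\V(x)$ has an atom of mass $(1-\rho)e^{-\lambda x}$ at $x$, and has atoms at $2x,3x,\ldots$ exactly when $\bar b(x)>0$. The rest of its law is absolutely continuous. Let $E_x$ be the union of the intervals $[nx,\,nx+(m-1)y_0]$ over the atoms $nx$. Statements about densities are meant for almost every $t$.

\begin{theorem}\label{main}
For fixed $\rho<1$ the conditional density behaves as follows, where $t\notin E_x$ in Cases 2--4.
\begin{enumerate}
\item Let $b(y)\sim\alpha y^{\nu-1}$ as $y\to0$, with $\alpha,\nu>0$. If $x\to\infty$ and $t-x\to0^+$ with $x(t-x)^\nu$ bounded, then
\begin{equation}\label{c1}
p(t|x)\sim(1-\rho)e^{-\lambda x}\bigg\{2\lambda+\sum_{n=1}^\infty
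\frac{[\lambda\alpha\Gamma(\nu)x]^n\,(t-x)^{\nu n-1}}{n!\,\Gamma(\nu n)}\bigg\}.
\end{equation}
\item If $x\to\infty$ and $t/x$ stays in a compact subset of $(1,\infty)$ on which $\tau_*$ exists, then
\begin{equation}\label{c2}
p(t|x)\sim\frac{(1-\rho)\,\tau_*^2\,\psi'(\tau_*)^{5/2}}
{s_*^2\,\sqrt{2\pi x\,\psi''(\tau_*)}}\;e^{s_*t-\tau_*x},
\end{equation}
where $s_*/\tau_*$ means $1-\rho$ if $\tau_*=0$.
\item If $x\to\infty$ and $t/x^2$ stays in a compact subset of $(0,\infty)$, then
\begin{equation}\label{c3}
\begin{aligned}
p(t|x)\sim{}&\frac{(1-\rho)\,\tau_0^2\sqrt v}{\sqrt{2\pi}\,s_0^2\,t^{5/2}}\;e^{s_0t-\tau_0x}\\
&\times\sum_{n=0}^\infty\Big[\frac{(2n+1)^2x^2}{v}-t\Big]
\exp\Big[-\frac{(2n+1)^2x^2}{2vt}\Big].
\end{aligned}
\end{equation}
\item For every $x>0$ the entire function $F(\cdot,x)$ has a largest real zero $s_c(x)$, which is negative and simple. If $x$ is fixed and $t\to\infty$, then
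\begin{equation}\label{c4}
p(t|x)\sim\frac{1-\rho}{\partial_sF(s_c(x),x)}\;e^{s_c(x)t}.
\end{equation}
\end{enumerate}
\end{theorem}

If $b$ is bounded we take $m=1$, and $E_x$ contains only the atoms. This covers Erlang service. If $b$ vanishes beyond $x$, then $E_x=[x,x+(m-1)y_0]$, which Cases 2--4 do not meet. So the condition $t\notin E_x$ matters only when $b$ is unbounded and $\bar b(x)>0$. In Case 4 we may choose $m$ for the restriction of $b$ to $(0,x)$. Neither $E_x$ nor the second condition in (\ref{H}) appears in \cite{ZK}, but the Appendix shows that the theorem is false if either is simply dropped.

The term $2\lambda$ in (\ref{c1}) is negligible on the scale considered in \cite{ZK}, where $x(t-x)^\nu$ is of order one. It keeps the formula valid when $t$ is still closer to $x$. We have also corrected two misprints in the arXiv version of \cite{ZK}. The factor $2$ in the last exponent of (\ref{c3}) is missing there, and the derivative in (\ref{c4}) is printed in the numerator. On both points the Erlang corollary of \cite{ZK} agrees with us.

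The same argument gives the matching region between Cases 3 and 4, and then the unconditional tail. With $\psi_j=\psi^{(j)}(\tau_0)$, put
\[
c_0=\frac{(1-\rho)\pi^2\tau_0^2v^2}{2s_0^2},\qquad
\ell=-\frac{2}{\tau_0}-\frac{\psi_3}{3v},\qquad
d=\frac{\pi^4\,(3v\psi_4-5\psi_3^2)}{72\,v}.
\]

\begin{theorem}\label{match}
If $x\to\infty$, $t/x^2\to\infty$, $\log t=o(x)$ and $t\notin E_x$, then
\[
p(t|x)\sim\frac{c_0}{x^3}\,e^{s_c(x)t-\tau_0x},\qquad
s_c(x)=s_0-\frac{\pi^2v}{2(x+\ell)^2}+\frac{d}{x^4}+O(x^{-5}).
\]
\end{theorem}

The constants of \cite{ZK} are thus $B=-\pi^2v/2$, $C=\pi^2v\ell$ and $D=d-3\pi^2v\ell^2/2$.

\begin{theorem}\label{tail}
Let $b$ be bounded, with $b(y)\sim My^qe^{-Ny^r}$ as $y\to\infty$, where $M,N>0$ and $1\le r\le2$. Let $x_t$ be the critical point of order $t^{1/(r+2)}$ of
\[
\phi_t(x)=Nx^r+\tau_0x+\frac{\pi^2vt}{2(x+\ell)^2}-\frac{d\,t}{x^4}.
\]
Then, as $t\to\infty$,
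\begin{equation}\label{unc}
p(t)\sim c_0M\,x_t^{q-3}\sqrt{2\pi/\phi_t''(x_t)}\;e^{s_0t-\phi_t(x_t)}.
\end{equation}
\end{theorem}

For example, if $r=1$ and $\xi=[\pi^2vt/(N+\tau_0)]^{1/3}$, then (\ref{unc}) becomes
\[
p(t)\sim c_0M\sqrt{\frac{2\pi}{3(N+\tau_0)}}\;\xi^{q-5/2}
\exp\Big[s_0t-(N+\tau_0)\Big(\frac{3\xi}{2}-\ell\Big)\Big],
\]
which is Case 1 of Theorem 2.3 in \cite{ZK}.

\section{Derivation of the conditional sojourn time density}

Below, $c$ and $C$ are positive constants that may change from line to line. To \emph{tilt} a measure by $\sigma$ is to multiply it by $e^{-\sigma t}$. Tilting commutes with convolution.

Consider a particle that starts at $0$ and climbs at unit speed. At the epochs of a Poisson process of rate $\lambda$ it jumps down by an amount $S$ with density $b$. Whenever it reaches $x$ it dies with probability $1-\rho$. Otherwise it makes a \emph{restart}, a downward jump $S_e$ with density $\mu\bar b$. All these choices are independent, and a jump that would pass below $0$ is stopped at $0$. The lifetime consists of the first passage time $\T$ to $x$, followed by a geometric number of independent \emph{cycles} from $x$ back to $x$. Let $Q(s)$ and $G(s)$ be the Laplace transforms of $\T$ and of the length of a cycle.

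\begin{lemma}\label{rep}
The lifetime of the particle has the law of $\V(x)$.
\end{lemma}

\begin{proof}
Define $Z(y)=Z(s,y)$ by $Z=1$ on $(-\infty,0]$ and
\[
Z'(y)=(s+\lambda)Z(y)-\lambda\,\E[Z(y-S)],\qquad y>0.
\]
This is a linear Volterra equation, so $Z$ is entire in $s$. Its Laplace transform in $y$ is $\psi/[\tau(\psi-s)]$, where $\psi=\psi(\tau)$. The equation says that $e^{-su}Z(\text{position at time }u)$ is a martingale until $x$ is reached. Hence for $s>0$ the passage time from $y$ to $x$ has transform $Z(y)/Z(x)$, and
\[
Q(s)=1/Z(x),\qquad G(s)=\E[Z(x-S_e)]/Z(x).
\]
Since $\rho\,\E[e^{-\tau S_e}]=1-\psi/\tau$, the Laplace transform in $x$ of $Z(x)-\rho\,\E[Z(x-S_e)]$ is
\[
\frac{\psi^2}{\tau^2(\psi-s)}+\frac{1-\rho}{\tau}-\frac{\psi}{\tau^2}
=\frac{1-\rho}{\tau}+\frac{s}{\tau^2}+\frac{s^2}{\tau^2(\psi-s)}.
\]
So this function is $F(s,x)$. In particular $F$ is entire in $s$, and $F=(1-\rho G)/Q$. The lifetime has transform $(1-\rho)Q/(1-\rho G)$, which is (\ref{OY}).
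\end{proof}

From now on $\V$ denotes the lifetime, and the \emph{size} of a jump is the distance actually fallen. A path with jumps of sizes $y_1,\ldots,y_n$ lasts $t=x+y_1+\cdots+y_n$. Its probability is $(1-\rho)e^{-\lambda t}$ times one factor for each jump:
\begin{equation}\label{weights}
\begin{array}{ll}
\lambda b(y)\,dy\,du & \text{for an \emph{ordinary} jump (Poisson, not stopped) at time } u,\\[2pt]
\lambda\bar b(y)\,dy & \text{for a Poisson jump from level $y$, stopped at } 0,\\[2pt]
\lambda\bar b(y)\,dy & \text{for a \emph{partial} restart, of size } y<x,\\[2pt]
\lambda\int_x^\infty\bar b & \text{for a \emph{full} restart, of size } x.
\end{array}
\end{equation}
In the last three lines the time of the jump is determined by its size and the earlier path. Put
\[
\beta=\lambda e^{-\lambda x}\int_x^\infty\bar b,\qquad
\Lambda=\sum_{j\ge0}\beta^j\delta_{jx},\qquad
A=(1-\rho)e^{-\lambda x}\,\delta_x*\Lambda.
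\]
The paths with no jumps other than full restarts give the atomic part $A$ of the law of $\V$. By (\ref{weights}), all other paths give an absolutely continuous part.

\paragraph{Proof of Case 1.}
Put $\epsilon=t-x$ and $\zeta=\lambda\alpha\Gamma(\nu)x\epsilon^\nu$. The series in (\ref{c1}) is $\Sigma=\epsilon^{-1}\sum_{n\ge1}\zeta^n/[n!\,\Gamma(\nu n)]$. We add up (\ref{weights}), leaving out the common factor $(1-\rho)e^{-\lambda t}\sim(1-\rho)e^{-\lambda x}$. Since $\epsilon<x$, there are no full restarts.

Consider paths with $n$ ordinary jumps and no others. The jump times lie in $(0,t)$, and any increasing times in $(\epsilon,x)$ are admissible. So these paths contribute $\lambda^nb^{*n}(\epsilon)$ times a number between $(x-\epsilon)^n/n!$ and $t^n/n!$. By the beta integral,
\[
b^{*n}(\epsilon)=[(1+o(1))\,\alpha\Gamma(\nu)]^n\,\epsilon^{\nu n-1}/\Gamma(\nu n),
\]
with $o(1)$ uniform in $n$. As $\zeta$ is bounded, the sum over $n\ge1$ is $(1+o(1))\Sigma$.

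If there are also $j\ge1$ jumps of the second or third type, the types can be arranged in at most $2^n4^j$ ways. Using $\bar b\le1$ and $\Gamma\ge1/2$, the contribution is at most
\[
2^n4^j\,\frac{(2\zeta)^n\lambda^j\epsilon^{j-1}}{n!\,\Gamma(\nu n+j)}
\le\frac{2\,(4\zeta)^n(4\lambda\epsilon)^j}{\epsilon\,n!}.
\]
The terms with $n\ge1$ total $O(\zeta)=O(\epsilon\Sigma)$, and those with $n=0$, $j\ge2$ total $O(\epsilon)$. The term $n=0$, $j=1$ is exactly $2\lambda\bar b(\epsilon)\to2\lambda$. This proves (\ref{c1}).\qed

\medskip
For the other cases we need one estimate. Call a jump \emph{isolated} if the particle climbs back to the level from which it jumped with no further jump on the way. Let $\K$ count the isolated jumps in some class. We require that the class contain no full restarts, and that membership depend only on the path up to and including the jump. Let $P_n(dt)=\PP(\V\in dt,\,\K\le n)$.

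\begin{lemma}\label{erase}
If $\beta e^{-\sigma x}<1$, then the density of $P_n$ at $t\notin E_x$ is at most
\[
C\,\Big(\frac{1+x}{1-\beta e^{-\sigma x}}\Big)^m\,e^{\sigma t}\;\E[e^{-\sigma\V};\,\K\le n+m].
\]
Here $C$ does not depend on $t$. If $\sigma$ stays above a constant greater than $-\lambda-\kappa$, it does not depend on $x$ or $\sigma$ either.
\end{lemma}

\begin{proof}
Take a path not counted in $A$. Erase its last jump that is not a full restart, together with the full restarts that follow, and let the particle climb to $x$ and die. This raises $\K$ by at most one, since only the last remaining jump can become isolated. If the erased jump was ordinary, its time lies in the final climb of the shorter path, which lasts at most $x$. Thus (\ref{weights}) gives
\begin{equation}\label{key}
P_n\le A+\Lambda*k*P_{n+1},\qquad
k(y)=\lambda e^{-\lambda y}\,[x\,b(y)+2\bar b(y)]\,\mathbf 1_{\{y<x\}}.
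\end{equation}
Iterating,
\[
P_n\le A+\sum_{j=1}^{m-1}k^{*j}*\Lambda^{*j}*A+k^{*m}*\Lambda^{*m}*P_{n+m}.
\]
Now tilt by $\sigma$. Then $\Lambda$ has mass $(1-\beta e^{-\sigma x})^{-1}$, and $A\le P_{n+m}$ have masses at most $\E[e^{-\sigma\V};\K\le n+m]$. By (\ref{H}), the tilted $k$ is at most $C(1+x)[b(y)\mathbf 1_{\{y\le\min(x,y_0)\}}+e^{-cy}]$. So its $j$th convolution power is at most $C(1+x)^j$ outside $[0,jy_0]$, and everywhere if $j=m$. Since $\Lambda^{*j}*A$ is carried by the atoms of $\V$, the bound follows.
\end{proof}

\paragraph{Proof of Case 4.}
Let $s_1$ be the abscissa of convergence of $Q$, so that $Q=1/Z(\cdot,x)$ on $(s_1,\infty)$. By Landau's theorem \cite[Ch.~II, \S5]{WI}, a finite abscissa of convergence is a singular point of the transform of a positive measure. Hence either $s_1=-\infty$ or $Z(s_1,x)=0$. As $Z(0,x)=1$, in both cases $s_1<0$ and $Q(s)\to\infty$ as $s\downarrow s_1$.

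A cycle is stochastically shorter than $\T$. With positive probability it visits $0$, and its remaining length is then a copy of $\T$. Thus $cQ\le G\le Q$ on $(s_1,0]$, and $\rho G(s)=1$ has a unique root $s_c\in(s_1,0)$. Since $F=(1-\rho G)/Q$, this is the largest real zero of $F$, and
\[
\partial_sF(s_c,x)=-\rho G'(s_c)/Q(s_c)>0.
\]
We also see that $\E[e^{-s\V}]=(1-\rho)/F(s,x)$ whenever $\Re(s)>s_c$.

Let $\K$ count the isolated partial restarts, and let $H$ be $\rho$ times the law of a cycle. The cycles counted by $\K$ form the part of $H$ with density $h(y)=\lambda\bar b(y)e^{-\lambda y}\mathbf 1_{\{y<x\}}$. Hence
\[
\E[e^{-s\V};\,\K=j]=\frac{(1-\rho)\,Q(s)\,\hat h(s)^j}{[1-\rho G(s)+\hat h(s)]^{j+1}}
\]
as long as $s>s_1$ and $\rho G(s)-\hat h(s)<1$. This holds at $s_c$, and so at some $\sigma<s_c$. Since $\beta e^{-\sigma x}\le\rho G(\sigma)-\hat h(\sigma)$, Lemma \ref{erase} shows that $P_0$ has density $O(e^{\sigma t})$, which is negligible.

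Splitting at the first counted cycle, the law of $\V$ on $\{\K\ge1\}$ is $P_0*h*U$, where $U=\sum_{n\ge0}H^{*n}$. Tilt by $s_c$. Then $H$ becomes a non-lattice probability law with mean $-\rho G'(s_c)$, and $P_0$ has mass $(1-\rho)Q(s_c)/\hat h(s_c)$. The tilted $h$ is Riemann integrable with compact support. By the key renewal theorem \cite[XI.1]{FE}, the tilted $h*U$ is therefore bounded and tends to $\hat h(s_c)/[-\rho G'(s_c)]$. Dominated convergence gives (\ref{c4}).\qed

\medskip
Next we let $x\to\infty$. The many small jumps of the particle now smooth the law of $\V$, and this lets us discard all but a short piece of the inversion contour.

\begin{lemma}\label{local}
Fix $\delta>0$, and let $\sigma>s_c(x)$ stay in a compact subset of $(-\lambda-\kappa,\infty)$. As $x\to\infty$, uniformly in $\sigma$ and $t\notin E_x$,
\begin{equation}\label{inv}
p(t|x)=\frac{1-\rho}{2\pi i}\int_{\sigma-i\delta}^{\sigma+i\delta}\frac{e^{st}\,ds}{F(s,x)}
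+O\Big(e^{-cx}\,\frac{e^{\sigma t}}{F(\sigma,x)}\Big).
\end{equation}
\end{lemma}

\begin{proof}
Fix $L$ so that $b$ has positive mass on $I=\{y\le L:\,b(y)\le L\}$. Let $\K$ count the isolated jumps before $\T$ that have size in $I$ and start from the running maximum, at a level above $L$. The excursions below the maximum, indexed by their level, form a Poisson process. Those counted by $\K$ are therefore independent of the rest of the path, and their lengths are Poisson points with intensity $\lambda(x-L)b(y)e^{-\lambda y}\,dy$ on $I$.

Let $\tilde\PP$ be the probability law proportional to $e^{-\sigma\V}\PP$. Under $\tilde\PP$ the independence persists, and the intensity gains a factor $e^{-\sigma y}$. So $\K$ is Poisson with mean at least $cx$, and $\V$ is an independent remainder plus $\K$ i.i.d.\ terms with a bounded density $f$. Also $\beta e^{-\sigma x}\to0$. By Lemma \ref{erase}, the event $\{\K\le1\}$ adds at most $Cx^m\tilde\PP(\K\le m+1)=O(e^{-cx})$ to the $\tilde\PP$-density of $\V$.

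Uniformly in $\sigma$, the function $|\hat f(i\omega)|^2$ has bounded integral, and $|\hat f(i\omega)|\le\theta<1$ for $|\omega|\ge\delta$. For such $\omega$,
\[
\big|\tilde\E[e^{-i\omega\V};\,\K\ge2]\big|
\le|\hat f(i\omega)|^2\,\tilde\E[\theta^{\K-2}]\le Ce^{-cx}\,|\hat f(i\omega)|^2 .
\]
For $|\omega|\le\delta$ this transform differs from $F(\sigma,x)/F(\sigma+i\omega,x)$ by at most $\tilde\PP(\K\le1)$. We apply Fourier inversion and multiply by $(1-\rho)e^{\sigma t}/F(\sigma,x)$ to obtain (\ref{inv}).
\end{proof}

It remains to find $F$ near a real point.

\begin{lemma}\label{poles}
Let $\tau_1>-\kappa$ and $\psi'(\tau_1)\ge0$. For some $\eta>0$, uniformly for $s$ in a small disc about $\psi(\tau_1)$,
\[
F(s,x)=\sum_{\tau}\frac{s^2e^{\tau x}}{\tau^2\psi'(\tau)}+O\big(e^{(\tau_1-\eta)x}\big).
\]
The sum is over the roots of $\psi(\tau)=s$ near $\tau_1$. There is one if $\psi'(\tau_1)>0$, and there are two if $\tau_1=\tau_0$. At $s=0$ and $s=s_0$ the sum is defined by continuity.
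\end{lemma}

\begin{proof}
We have $|1-e^{-z}|<|z|$ for $\Re(z)\ge0$, $z\ne0$. So if $\Re(\tau)\ge\tau_1$ and $\tau\ne\tau_1$, then
\[
\lambda\,|\hat b(\tau)-\hat b(\tau_1)|<(1-\psi'(\tau_1))\,|\tau-\tau_1|\le|\tau-\tau_1|,
\]
and hence $\psi(\tau)\ne\psi(\tau_1)$. Since $\psi(\tau)-\tau$ is bounded and zeros are isolated, the same is true in a half-plane $\Re(\tau)\ge\tau_1-\eta$, where we choose $\tau_1-\eta\ne0$. For $s$ near $\psi(\tau_1)$, Rouch\'e's theorem shows that $\psi-s$ has only the stated roots there. Move $Br$ in (\ref{OY}) to $\Re(\tau)=\tau_1-\eta$. If the pole at $0$ is crossed, it cancels $1-\rho+sx$. If not, $1-\rho+sx$ is absorbed in the error.
\end{proof}

\paragraph{Proof of Case 2.}
Let $\Phi$ be the inverse of $\psi$ on the branch where $\psi'>0$. By Lemma \ref{poles}, in a complex neighborhood of any compact interval of its domain,
\begin{equation}\label{one}
F(s,x)=R(s)\,e^{x\Phi(s)}\,[1+O(e^{-cx})],\qquad
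R(s)=\frac{s^2}{\Phi(s)^2\,\psi'(\Phi(s))}.
\end{equation}
Here $R>0$ for real $s$. So if $s_*<0$, then $F$ has no zero in $[s_*,0]$ for large $x$. In any event $s_*>s_c(x)$, and also $s_*>\tau_*-\lambda>-\lambda-\kappa$. We may thus use (\ref{inv}) with $\sigma=s_*$ and small $\delta$. For $s=s_*+i\omega$,
\[
st-x\Phi(s)=s_*t-\tau_*x-x\,[\gamma\omega^2/2+O(|\omega|^3)],\qquad
\gamma=\psi''(\tau_*)/\psi'(\tau_*)^3.
\]
We scale $\omega$ by $x^{-1/2}$ and use dominated convergence. This gives $p(t|x)\sim(1-\rho)e^{s_*t-\tau_*x}/[R(s_*)\sqrt{2\pi\gamma x}]$, which is (\ref{c2}).\qed

\paragraph{Proof of Case 3.}
Put $a=\sqrt{2/v}$. Let $\tau(z)=\tau_0+az+\cdots$ be the analytic solution of $\psi(\tau(z))=s_0+z^2$, and let $g=\tau'/\tau^2$. For $s=s_0+z^2$, Lemma \ref{poles} reads
\begin{equation}\label{two}
F(s,x)=\frac{s^2}{2z}\Big[g(z)e^{x\tau(z)}-g(-z)e^{x\tau(-z)}\Big]+O\big(e^{(\tau_0-\eta)x}\big).
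\end{equation}
Setting $z=\sqrt w/x$, we find that, locally uniformly in $w\in\mathbb C$,
\begin{equation}\label{sinh}
F_x(w):=\frac{\tau_0^2\,e^{-\tau_0x}}{a\,s_0^2\,x}\,F\Big(s_0+\frac{w}{x^2},x\Big)
\longrightarrow\frac{\sinh(a\sqrt w)}{\sqrt w}.
\end{equation}
Take $\delta$ small, and let $\Omega=\{w:\,|w|\le2\delta x^2,\ \Re(w)\ge-2\pi^2/a^2\}$. If $w\in\Omega$ and $|w|$ exceeds a large constant, then $|\arg z|\le\pi/3$, so $\pm\Re(\tau(\pm z)-\tau_0)\ge a|z|/3$. The first term in (\ref{two}) then dominates, and
\begin{equation}\label{dom}
|F_x(w)|\ge c\,e^{a\sqrt{|w|}/4}.
\end{equation}
By (\ref{sinh}), (\ref{dom}) and Hurwitz's theorem, for large $x$ the function $F_x$ has exactly one zero $w_x$ in $\Omega$. It is simple, real by symmetry, and tends to $-\pi^2/a^2$. By (\ref{one}), $F$ has no zero in $[s_0+\delta,0]$. Hence $s_c(x)=s_0+w_x/x^2<s_0$.

We may therefore use (\ref{inv}) with $\sigma=s_0$. With $u=t/x^2$, dominated convergence gives
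\[
p(t|x)=\frac{(1-\rho)\tau_0^2}{a\,s_0^2\,x^3}\,e^{s_0t-\tau_0x}
\bigg[\frac1{2\pi i}\int_{-i\infty}^{i\infty}\frac{\sqrt w\,e^{wu}}{\sinh(a\sqrt w)}\,dw+o(1)\bigg].
\]
By Euler's product for $\sinh$, the integral is a multiple of the density of a sum of independent exponential variables with rates $n^2\pi^2/a^2$. It is thus continuous and nonzero for $u>0$. To evaluate it, move to $\Re(w)=1$ and write $1/\sinh(a\sqrt w)=2\sum_{n\ge0}e^{-(2n+1)a\sqrt w}$. The inverse transform of $\sqrt w\,e^{-y\sqrt w}$ is $(y^2-2u)e^{-y^2/(4u)}/(4\sqrt\pi\,u^{5/2})$, and (\ref{c3}) follows. This completes the proof of Theorem \ref{main}.\qed

\section{Derivation of the matching formula and the unconditional density}

\paragraph{Proof of Theorem \ref{match}.}
Differentiating (\ref{sinh}) gives $F_x'(w_x)\to a^3/(2\pi^2)$. So the residue of $(1-\rho)e^{st}/F$ at $s_c=s_c(x)$ is asymptotic to $c_0x^{-3}e^{s_ct-\tau_0x}$. Use (\ref{inv}) with $\sigma=s_c+1/t$. As $x^2/t\to0$, we have $F(\sigma,x)\sim\partial_sF(s_c,x)/t$, and the error term is $O(te^{-cx})$ times the residue. Now move the segment across $s_c$ to $\Re(w)=-2\pi^2/a^2$. By (\ref{sinh}) and (\ref{dom}), the horizontal sides and the new segment contribute $O(e^{-cx})$ and $O(e^{-ct/x^2})$ times the residue. This proves the first formula.

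At the zero we have $z\sim i\pi/(ax)$, and (\ref{two}) gives
\[
x\,[\tau(z)-\tau(-z)]+\log[g(z)/g(-z)]=2\pi i+O(e^{-cx}).
\]
Reversion of the Taylor series of $\psi$ yields
\[
\tau(z)=\tau_0+az-\frac{\psi_3}{6v}(az)^2+\chi\,(az)^3+\cdots,\qquad
\chi=\frac{5\psi_3^2-3v\psi_4}{72v^2},
\]
so that $g'(0)/g(0)=a\ell$. Hence $az(x+\ell)+\chi x(az)^3=i\pi+O(x^{-3})$, or
\[
az=\frac{i\pi}{x+\ell}\Big[1+\frac{\pi^2\chi}{x^2}+O(x^{-3})\Big].
\]
The second formula follows from $s_c=s_0+z^2$.\qed

\paragraph{Proof of Theorem \ref{tail}.}
Removing the condition on $x$ gives
\[
p(t)=\int_0^t b(x)\,p(t|x)\,dx
+\sum_{n\ge1}\frac{1-\rho}{n}\Big[b(x)e^{-\lambda x}\beta^{n-1}\Big]_{x=t/n},
\]
where the sum comes from the atoms. For all $x$ and all $\sigma\ge\tau_0-\lambda$,
\[
\beta e^{-\sigma x}\le\lambda\int_0^\infty e^{-\tau_0y}\,\bar b(y)\,dy=1-s_0/\tau_0<1.
\]
Since $b(x)e^{-\tau_0x}$ is bounded, the sum is $O(e^{(\tau_0-\lambda)t})$. This is negligible, because $\tau_0-\lambda<s_0$. For the same $\sigma$, Lemma \ref{erase} with $\K=0$ and $m=1$ gives
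\begin{equation}\label{crude}
p(t|x)\le C(1+x)\,e^{\sigma t}\,\E[e^{-\sigma\V(x)}].
\end{equation}

Put $X=t^{1/(r+2)}$ and fix a small $\epsilon>0$. On $\epsilon X\le x\le X/\epsilon$ we have $t/x^5\to0$, so by Theorem \ref{match} the integrand is uniformly asymptotic to $c_0Mx^{q-3}e^{s_0t-\phi_t(x)}$. The function $X^{-r}\phi_t(X\xi)$ converges there, with its derivatives, to $N_1\xi^r+\pi^2v/(2\xi^2)$. Here $N_1=N$ if $r>1$, and $N_1=N+\tau_0>0$ if $r=1$. The limit has a positive second derivative and an interior minimum. The Laplace method therefore gives the right side of (\ref{unc}), which is at least $\exp(s_0t-CX^r)$ with $C$ independent of $\epsilon$.

For $x>X/\epsilon$ we use (\ref{crude}) with $\sigma=s_0$. By (\ref{sinh}), $p(t|x)\le Ce^{s_0t-\tau_0x}$, and this range contributes $O(\exp[s_0t-c(X/\epsilon)^r])$. For $x<x_1=\epsilon X$ we use (\ref{crude}) with $\sigma=s_0-\pi^2/(2a^2x_1^2)$, which exceeds $s_c(x_1)$. A larger job stays longer, so by (\ref{sinh})
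\[
\E[e^{-\sigma\V(x)}]\le\E[e^{-\sigma\V(x_1)}]\le Ce^{-\tau_0x_1}/x_1 .
\]
This range contributes $O(\exp[s_0t-cX^r/\epsilon^2+|\tau_0|\epsilon X])$. In both bounds $c$ is independent of $\epsilon$, so both ranges are negligible when $\epsilon$ is small.\qed

\appendix
\section{Appendix}

We show that exponential decay of $b$ alone does not give Cases 2--4 pointwise.

Suppose that $\bar b(x)>0$. The paths with one ordinary jump followed by $n-1$ full restarts show, by (\ref{weights}), that
\[
p(nx+y\,|\,x)\ge(1-\rho)\,\beta^{n-1}\,\lambda\,(x-y)\,e^{-\lambda(x+y)}\,b(y),\qquad 0<y<x.
\]
Thus each singularity of $b$ in $[0,x)$ reappears after every atom. For a gamma density with shape parameter less than one, $p(\cdot|x)$ is unbounded just to the right of every multiple of $x$. The right sides of (\ref{c2})--(\ref{c4}) are locally bounded, so a set such as $E_x$ has to be excluded.

Next let $b$ have bounded support, with $b(1+y)=c/(y\log^2y)$ for small $y>0$. Then $b^{*n}(n+y)\ge c_n/(y|\log y|^{n+1})$ for small $y$, so no convolution power is bounded. For $x>1$, the paths with $n$ ordinary jumps make $p(\cdot|x)$ unbounded near $x+n$, for every $n\ge1$. Hence the second condition in (\ref{H}) cannot simply be omitted.

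\end{document}
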